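\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Breakup of convex drops]{Breakup of convex drops in the quasi-static droplet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex drop moving by the quasi-static droplet model can become disconnected in finite time. For the contact line law $V=|Du|^p-1$, this happens in the plane for every large $p$. It also happens for each $p>3/2$, including the standard values $2$ and $3$, in every large dimension.
\end{abstract}

\maketitle

\section{Introduction}

A liquid drop whose surface relaxes much faster than its contact line moves is described by its height $u(x,t)$ over a wetted region $\Omega_t\subset\R^n$, subject to
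\begin{equation}\label{dm}
\begin{split}
-\Delta u={}&\lambda_t\quad\textrm{in }\Omega_t,\qquad u=0\quad\textrm{on }\partial\Omega_t,\\
V={}&F(|Du|)\quad\textrm{on }\partial\Omega_t,\qquad \int_{\Omega_t}u\,dx=1.
\end{split}
\end{equation}
Here $V$ is the outward normal velocity and $\lambda_t$ is the multiplier for the volume constraint. Throughout this paper
$$F(r)=r^p-1,\qquad p>1.$$
The physical dimension is $n=2$, and the most studied exponents are $p=2$ and $p=3$.

The model goes back to Greenspan \cite{Gr}, and Glasner \cite{Gl} studied it numerically. Classical solutions exist for a short time by Escher-Guidotti \cite{EG}. Weak solutions were constructed by Glasner-Kim \cite{GlK} and Grunewald-Kim \cite{GK}. The known results on convergence to a round drop \cite{FK,Fe} require geometric control that excludes changes of topology. Feldman-Kim \cite{FK} obtained such control from a reflection condition on the initial data. They expected that drops which are star-shaped with respect to a ball stay simply connected, and they asked which other geometric properties, convexity in particular, the flow preserves. Chau-Weinkove \cite{CW} showed that convexity can be lost immediately. Their example concerns a small dent over a short time, and leaves open the problem that made convexity of interest.

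\begin{question}\label{question}
Does a convex drop stay in one piece?
\end{question}

We show that in general it does not. To follow a drop through a change of topology we use minimizing movements, as in \cite{GK}. The scheme is given in Section \ref{weak}. For a time step $h$ it produces a \emph{discrete flow} of open sets $\Omega^k$, with heights $u_k$, at the times $kh$. Weak solutions are limits of discrete flows as $h\to0$.

We say that a set $\Omega$ \emph{breaks up} if there are a nondegenerate time interval $I$, a slab $S=\{\alpha<x_1<\beta\}$ and a ball $B\subset\{x_1<\alpha\}$ with the following property. For all small $h$, every discrete flow starting from $\Omega$ satisfies
\begin{equation}\label{break}
\Omega^k\cap S=\emptyset,\qquad B\subset\Omega^k,\qquad \int_{\{x_1\ge\beta\}}u_k\ge\frac12\int u_k\qquad\textrm{for }kh\in I.
\end{equation}
Since $I$, $S$ and $B$ do not depend on $h$, every limit of the discrete flows is then disconnected at the times in $I$.

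\begin{theorem}\label{plane}
Let $n=2$. There is $p_0$ such that for every $p\ge p_0$ there are a bounded convex domain $\Omega_0$ with analytic boundary and a time $t_1>0$ for which the classical solution of \eqref{dm} exists on $[0,t_1]$ and $\Omega_{t_1}$ breaks up.
\end{theorem}

\begin{theorem}\label{high}
Let $p>3/2$. There is $n_0$ such that for every $n\ge n_0$ some bounded convex domain $\Omega_0\subset\R^n$ with smooth boundary breaks up.
\end{theorem}

So convex data need not keep any weaker form of convexity that implies connectedness, such as star-shapedness. We know of no earlier example of this for any law $F$. Theorem \ref{plane} treats the physical dimension, and Theorem \ref{high} treats the standard laws. We do not settle Question \ref{question} when $n=2$ and $p=2$ or $3$. Uniqueness of weak solutions is not known, and Theorem \ref{plane} concerns the classical solution continued by the scheme from time $t_1$. As in \eqref{dm}, all components share one multiplier, a convention that matters only once the drop is disconnected.

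The mechanism is that a convex drop can be widest at a place where its contact angle is not largest. We take a long drop that is very slightly wider at one end. The angle there is below $1$, so the contact line recedes at almost exactly the maximal speed $1$. The widest part then outlasts a neck beside it, and a small satellite is left behind. This resembles the end-pinching of elongated viscous drops \cite{SL}. The difficulty is that the rest of the drop is unstable. It contracts to a blob, which controls $\lambda_t$ and could swallow the end. In the plane the initial data cannot satisfy a reflection condition that would keep the blob away. We show that the solution \emph{acquires} such a condition in an exponentially short time.

Section \ref{weak} sets up the scheme. Theorems \ref{plane} and \ref{high} are proved in Sections \ref{proofplane} and \ref{proofhigh}.

\section{Weak solutions}\label{weak}

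Multiplying $x$, $t$ and $u$ by a common factor changes only the volume in \eqref{dm}. We may therefore prescribe any volume $\int u=\Vol>0$.

For a bounded open set $\Omega$, let $v_\Omega\in H^1_0(\Omega)$ solve $-\Delta v_\Omega=1$, and extend it by zero. Put
$$T(\Omega)=\int v_\Omega,\qquad \lambda(\Omega)=\Vol/T(\Omega),\qquad J(\Omega)=\Vol\lambda(\Omega)+|\Omega|.$$
The drop over $\Omega$ is $u=\lambda(\Omega)v_\Omega$, and $J=\int|Du|^2+|\Omega|$ is its energy. We use three standard facts: $-\Delta v_\Omega\le1$ in $\R^n$; $T(\Omega)\ge(\int\psi)^2/\int|D\psi|^2$ for $0\ne\psi\in H^1_0(\Omega)$; and $v_\Omega\le C_n|\Omega|^{2/n}$, with $C_2=1/4\pi$ \cite{Ta}.

The following step is modeled on \cite{ATW,LS,GK}. Fix a function $\omega(h)$ with $\omega\to0$ and $\omega/h\to\infty$ as $h\to0$, for instance $\sqrt h$. Given $\Omega$, set
$$d=\dist(\cdot,\Omega)-\dist(\cdot,\Omega^c),\qquad g=(1+d/h)_+^{1/p},\qquad U=\{d<\omega\}.$$
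Thus $F(g)=d/h$ wherever $d\ge-h$. We minimize
$$E(w)=\int|Dw|^2+\int_{\{w>0\}}g^2\qquad\textrm{over } w\in H^1_0(U),\ w\ge0,\ \int w=\Vol.$$
Minimizers exist by the direct method and form a compact set in $L^2$. If there are several, we take any one with the least second moment $\int|x-\bar x|^2w$, where $\bar x$ is the centroid of $\Omega$. Call it $u$, and put $\Omega'=\{u>0\}$. A \emph{discrete flow} is a sequence with $\Omega^{k+1}=(\Omega^k)'$. We write $u_k,v_k,\lambda_k,d_k$ for the objects attached to $\Omega^k$.

We say that $v_{\Omega'}$ has \emph{slope at most $Q$} at $P\in\partial\Omega'$ if $v_{\Omega'}\le\varphi_+$ near $P$ for some $C^2$ function with $\varphi(P)=0$ and $0<|D\varphi(P)|\le Q$. It has \emph{slope at least $Q>0$} if instead $v_{\Omega'}\ge\varphi$ near $P$, with $\varphi(P)=0$ and $|D\varphi(P)|\ge Q$. A set $\Omega$ \emph{leans into} an open half-space $H$ if the mirror image of $\Omega\setminus H$ in $\partial H$ lies in $\Omega$.

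Parts (ii) and (iii) below say that $\Omega\mapsto\Omega'$ is the implicit Euler step for $V=F(|Du|)$. Part (iv) is a discrete form of the reflection comparison of \cite{FK}.

\begin{lemma}\label{step}
Write $\lambda'=\lambda(\Omega')$.
\begin{enumerate}
\item[(i)] $\Omega'$ is open, $u=\lambda'v_{\Omega'}$, $\{d<-h\}\subset\Omega'$ and $J(\Omega')\le J(\Omega)$.
\item[(ii)] If $v_{\Omega'}$ has slope at most $Q$ at $P$, then $d(P)\le hF(\lambda'Q)$.
\item[(iii)] If $v_{\Omega'}$ has slope at least $Q$ at $P\in U$, then $d(P)\ge hF(\lambda'Q)$.
\item[(iv)] If $\Omega$ leans into $H$ and $\bar x\in H$, then $\Omega'$ leans into $H$ and $\int_Hu\ge\Vol/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\Vol^{-1}\int|Du|^2$ and $E_\lambda(w)=E(w)-2\lambda\int w$. Norms are in $L^2$. Suppose that $0\le w=u+\zeta\in H^1_0(U)$, where $\zeta$ is supported in a ball of small radius $r$ and $\|D\zeta\|\le\|Du\|+1$. Then $m=\int\zeta$ satisfies $|m|\le Cr\|D\zeta\|$. Comparing $u$ with $w/(1+m/\Vol)$ gives
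$$E(w)-E(u)\ge\big(1-(1+m/\Vol)^{-2}\big)\|Dw\|^2=2\lambda m+O(|m|\,\|D\zeta\|).$$
Hence
\begin{equation}\label{almost}
E_\lambda(u+\zeta)\ge E_\lambda(u)-Cr\|D\zeta\|^2.
\end{equation}

(i) As in \cite{AC}, replace $u$ in a small ball $B_r\subset U$ by the solution $u+\zeta$ of $-\Delta(u+\zeta)=\lambda$ with the same boundary values. Then \eqref{almost} gives
$$\|D\zeta\|^2\le2\int_{B_r\cap\{u=0\}}g^2\le Cr^n.$$
By the Morrey-Campanato iteration, $u$ is continuous in $U$. Moreover $\zeta=0$ if $B_r$ lies in $\{u>0\}$ or in $\{d<-h\}$. So $\Omega'$ is open and contains $\{d<-h\}$, and $u=\lambda v_{\Omega'}$ with $\lambda=\lambda'$. Comparison with the drop over $\Omega$ gives
$$J(\Omega')-J(\Omega)\le\int_\Omega(g^2-1)-\int_{\Omega'}(g^2-1).$$
This is at most $0$, because $g<1$ exactly on $\Omega$.

(ii) Suppose that $u\le\varphi_+$ near $P$, with $\varphi(P)=0$ and $0<|D\varphi(P)|<g(P)$. Put
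$$\psi=(1+\varepsilon)\varphi-K\varphi^2+|x-P|^2-r^2/2.$$
Choose $\varepsilon$ small, then $K$ large, then $r$ small. In $B_r(P)$ we get $-\Delta\psi\ge\lambda$ and $|D\psi|\le\kappa g$, with $\kappa<1$ independent of $r$. Also $u\le\psi_+$ near $\partial B_r(P)$. Let $\zeta=(u-\psi_+)_+$ in $B_r(P)$, and let $A=B_r(P)\cap\{\psi\le0<u\}$. Then
\begin{align*}
E_\lambda(u)-E_\lambda(u-\zeta)={}&\|D\zeta\|^2+2\int(D\psi\cdot D\zeta-\lambda\zeta)+\int_A(g^2-2D\psi\cdot D\zeta)\\
\ge{}&(1-\kappa)\|D\zeta\|^2.
\end{align*}
For small $r$, \eqref{almost} forces $\zeta=0$. Since $\psi(P)<0$, $u$ vanishes near $P$, which contradicts $P\in\partial\Omega'$. So $g(P)\le|D\varphi(P)|$, and (ii) follows.

(iii) Suppose that $u\ge\varphi$ near $P$, with $\varphi(P)=0$ and $|D\varphi(P)|>g(P)$. Put $\psi=(1-\varepsilon)\varphi+K\varphi^2-|x-P|^2+r^2/2$. With parameters chosen as before, $-\Delta\psi\le\lambda$ and $g\le\kappa|D\psi|$ in $B_r(P)\subset U$, and $\psi\le u$ near $\partial B_r(P)$. Let $\zeta=(\psi-u)_+$ in $B_r(P)$. Since $D\zeta=D\psi$ a.e.\ on $\{u=0<\zeta\}$,
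$$E_\lambda(u+\zeta)-E_\lambda(u)\le-\|D\zeta\|^2+\int_{\{u=0<\zeta\}}g^2\le-(1-\kappa^2)\|D\zeta\|^2.$$
Thus $\zeta=0$ and $u(P)>0$, a contradiction.

(iv) Let $x^*$ be the mirror image of $x$. Since $\Omega$ leans into $H$, we have $d(x)\le d(x^*)$ for $x\in H$. Let $u^H$ be the polarization of $u$, equal to $\max(u(x),u(x^*))$ in $H$ and to the minimum outside $H$. It has the same volume and Dirichlet integral as $u$ \cite{BS}. By the inequality for $d$, it lies in $H^1_0(U)$ and $E(u^H)\le E(u)$. Its second moment about $\bar x$ is strictly smaller unless $u^H=u$. Hence $u^H=u$.
\end{proof}

\begin{lemma}\label{ball}
Suppose that $\max(h,\omega)\le\mu\le r/n$, that $B_r(P_0)\cap\Omega=\emptyset$, and that $v_{\Omega'}\le M$ on $\overline{B}_{r+2\mu}(P_0)$. Then
$$\dist(P_0,\Omega')\ge r-hF\big(\lambda'(2M/\mu+\mu)\big).$$
\end{lemma}

\begin{proof}
Let $r'=\dist(P_0,\Omega')$, so that $r'\ge r-\omega\ge(n-1)\mu$. As $F\ge-1$, we may assume $r'\le r+h$. Put $Q=2M/\mu+\mu$ and $\rho=|x-P_0|-r'$. The function $\psi=Q\rho-(1+Q/\mu)\rho^2/2$ satisfies $-\Delta\psi\ge1$ and $\psi\ge0$ for $0<\rho<\mu$, and it equals $M$ at $\rho=\mu$. So $v_{\Omega'}\le\psi$ in this annulus, and $v_{\Omega'}$ has slope at most $Q$ at a point $P\in\partial\Omega'$ nearest to $P_0$. Since $d(P)\ge r-r'$, Lemma \ref{step}(ii) finishes the proof.
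\end{proof}

The energy bound controls $|\Omega^k|$, $\sup v_k$ and $\|Du_k\|$, and it bounds $\lambda_k$ above and away from $0$. By Lemma \ref{ball}, the sets $\Omega^k$ stay in a bounded region for bounded times, uniformly in $h$. So the heights are precompact in $L^2$. Under \eqref{break}, each of their limit points vanishes in $S$, is positive in $B$, and has at least half of its volume on the other side of $S$.

\section{Proof of Theorem \ref{plane}}\label{proofplane}

We use coordinates $(x,y)$ on $\R^2$. The parameters are fixed in this order: absolute constants, a large length $L$, the exponent $p$, and the step $h$. The symbol $o(1)$ refers to $p\to\infty$.

The first lemma constructs the initial domain. At time $t_1$ it leans away from its left end, yet near that end it contains a disc wider than the cross-section at $x=5$.

\begin{lemma}\label{initial}
There is an absolute constant $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, let $L$ be large depending on $\delta$, and let $p$ be large depending on $\delta$ and $L$. Put $t_1=e^{-2\delta p}$ and $\theta=t_1^2$. There are a bounded convex domain $\Omega_0$ with analytic boundary and a volume $\Vol\ge L/2$ for which the classical solution exists on $[0,t_1]$ and, for some $a=1+o(1)$:
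\begin{enumerate}
\item[(i)] $\Omega_{t_1}=\{|y|<w(x)\}$, where $w\le1+o(1)$ and $w=0$ for $x\le-1/2$, and $J(\Omega_{t_1})\le3L$;
\item[(ii)] $w(x)\le w(2s-x)$ whenever $x\le s$ and $L/8\le s\le L/5$;
\item[(iii)] $\Omega_{t_1}$ contains the disc of radius $a+\theta$ centered at $(3,0)$;
\item[(iv)] $w(x)\le a+2\theta|x-5|+\theta^2$ for $|x-5|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a symmetric model.} Let $\Omega_*\subset(0,L)\times(-1,1)$ be smooth, convex, and symmetric about $y=0$ and $x=L/2$. We require that its boundary contain the segments $[1,L-1]\times\{\pm1\}$ and have positive curvature elsewhere. Let $v_*=v_{\Omega_*}$ and $q_*=|Dv_*|$ on $\partial\Omega_*$, and write $q_*(x)=q_*(x,1)$.

We have $\max v_*=B^2/2$ with $B<1$, by comparison with $(1-y^2)/2$. If $\rho$ is the distance to a tangent line, then $v_*\le B\rho-\rho^2/2$ for $\rho\le B$. Hence $0<q_*<1$ on $\partial\Omega_*$. The harmonic function $\partial_xv_*$ is positive for $x<L/2$ and vanishes on the segments. By Hopf's lemma, $q_*'(x)>0$ for $1<x<L/2$. Since $(1-y^2)/2\le\cos(\pi y/2)\le1-y^2$, the maximum principle gives, for $1\le x\le L-1$,
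$$\tfrac12e^{-\pi x/2}\cos\tfrac{\pi y}2\le\tfrac{1-y^2}2-v_*\le\big(e^{-\pi(x-1)/2}+e^{-\pi(L-1-x)/2}\big)\cos\tfrac{\pi y}2.$$
So there is an absolute $c_1>0$ such that, for large $L$,
\begin{equation}\label{model}
q_*(x)\le1-2c_1\ \ (1\le x\le6),\qquad q_*(L/8)>e^{-\delta},\qquad \tfrac L2<T(\Omega_*)\le\tfrac{2L}3.
\end{equation}
We take $\delta_0=c_1/8$, so that $(1-c_1)^p\le\theta^2$.

\emph{Step 2: tilting and smoothing.} Let $f_*$ map the unit disc conformally onto $\Omega_*$, with $f_*(0)=L/2$ and $f_*'(0)>0$. Put $z_*(\alpha)=f_*(e^{i\alpha})$. The tangent angle $\vartheta_*=\arg z_*'$ is smooth and nondecreasing, and it equals $\pi$ on the arc corresponding to the upper segment. Fix a smooth odd periodic function $\chi$, equal to $1$ near that arc, with $\chi'$ supported in $\{\vartheta_*'>0\}$. For large $p$, the function $\vartheta_*-\theta\chi$ is nondecreasing. Let $\vartheta$ be its convolution with $\pi^{-1/2}pe^{-p^2\alpha^2}$. Define a holomorphic function $f_0$ by
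$$f_0(0)=L/2,\qquad f_0'(0)=f_*'(0),\qquad \arg f_0'(e^{i\alpha})=\vartheta(\alpha)-\alpha-\pi/2.$$
The curve $z_0(\alpha)=f_0(e^{i\alpha})$ has increasing tangent angle $\vartheta$. It therefore bounds a convex analytic domain $\Omega_0$, symmetric about $y=0$, and $z_0\to z_*$ smoothly as $p\to\infty$. Over $[3/2,L/2]$ the upper boundary is a graph $y=w(x,0)$. By the Gaussian tail bound, for some $c_L>0$,
\begin{equation}\label{tilt}
w_x(\cdot,0)=-\tan\theta+O(e^{-c_Lp^2})\quad\textrm{in }C^1.
\end{equation}
We set $\Vol=T(\Omega_0)$, so that initially $\lambda=1$.

\emph{Step 3: existence for a time of order $1/p$.} We need quantitative dependence on $p$. For this we use the abstract Cauchy-Kovalevskaya theorem, as was done for Hele-Shaw flow in \cite{RW}. In this step constants may depend on $L$ but not on $p$.

Let $z=f(e^{i\alpha})$ with $f$ conformal. If $v$ is the torsion function of the image, then $v\circ f+|f|^2/4$ is harmonic. This fact and the Pohozaev identity give the boundary slope and the torsion:
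$$q=\frac{2\operatorname{Im}(\bar zz_\alpha)-|\partial_\alpha|(\bar zz)}{4|z_\alpha|},\qquad T=\frac14\int_0^{2\pi}q^2\operatorname{Im}(\bar zz_\alpha)\,d\alpha.$$
Here $|\partial_\alpha|$ is the Fourier multiplier $|k|$. Put $\lambda=\Vol/T$ and $\mathcal S\phi=\hat\phi_0+2\sum_{k>0}\hat\phi_ke^{ik\alpha}$. The curve moves with normal velocity $F(\lambda q)$ if
\begin{equation}\label{loewner}
z_t=N(z):=-iz_\alpha\,\mathcal S\big[((\lambda q)^p-1)/|z_\alpha|\big].
\end{equation}

For $0\le\sigma\le1$, let $X^j_\sigma$ be the space of periodic functions with squared norm $\sum(1+k^2)^je^{2\sigma|k|/p}|\hat z_k|^2$. This norm is uniformly equivalent to the sum of the $H^j$ norms on the lines $\operatorname{Im}\alpha=\pm\sigma/p$. For $j\ge1$ these spaces are Banach algebras, uniformly in $\sigma$ and $p$, and
\begin{equation}\label{cauchy}
\|z\|_{X^{j+1}_{\sigma'}}\le\frac{Cp}{\sigma-\sigma'}\|z\|_{X^j_\sigma}\qquad(\sigma'<\sigma).
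\end{equation}
Let $Y_\sigma\subset X^2_\sigma$ consist of the functions whose Fourier coefficients are real and vanish for $k<0$. For these, $\bar z(\alpha)=z(-\alpha)$, so the formulas above extend to complex $\alpha$. The operator $N$ preserves the conditions on the coefficients.

Since $e^{|k|/p-k^2/4p^2}\le e$, the function $\log f_0'(e^{i\alpha})$ is bounded in every $X^j_1$, and hence so is $z_0$. Therefore, for $z=z_0$, the values of $z_\alpha\bar z_\alpha$ and $q$ in the strip $|\operatorname{Im}\alpha|\le1/p$ are within $o(1)$ of those of $|z_*'|^2$ and $q_*$ at $\operatorname{Re}\alpha$. It follows that there is $R>0$ such that, on the ball $\|z-z_0\|_{Y_\sigma}<R$, the map $z\mapsto\lambda q$ is bounded and Lipschitz into $X^1_\sigma$, and the values of $\lambda q$ lie in a fixed compact convex subset of $\{|\xi|<1,\ \operatorname{Re}\xi>0\}$. On that subset $\xi^p$ and its first two derivatives are bounded independently of $p$. So $N$ is bounded and Lipschitz from the ball into $X^1_\sigma$, uniformly in $\sigma$ and $p$. By \eqref{cauchy}, the operator $G=N/p$ satisfies, on these balls,
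$$\|G(z)-G(\tilde z)\|_{Y_{\sigma'}}\le\frac{K\|z-\tilde z\|_{Y_\sigma}}{\sigma-\sigma'},\qquad\|G(z_0)\|_{Y_\sigma}\le\frac K{1-\sigma}.$$
Under these hypotheses, Nishida's theorem \cite{Ni} gives a solution of $z_t=G(z)$, $z(0)=z_0$, which is $C^1$ in $Y_\sigma$ and stays in the ball for $t<a_0(1-\sigma)$. The constant $a_0>0$ depends only on $K$ and $R$.

Thus \eqref{loewner} has a solution in the ball of $Y_{1/2}$ for $t\le1/(Cp)$. Write $O_*(A)$ for a quantity bounded by $Cp^CA$. The bounds on $N$ and \eqref{cauchy} give
\begin{equation}\label{taylor}
\|z_t(0)\|_{C^3}=O_*(1),\qquad\|z(t)-z_0\|_{C^3}+\|z_t(t)-z_t(0)\|_{C^3}=O_*(t).
\end{equation}
For $t\le t_1$ the curve $z(t)$ is within $o(1)$ of $z_*$ in $C^3$. It is therefore embedded, and we obtain a classical solution. This solution is unique by \cite{EG}.

\emph{Step 4: the shape at time $t_1$.} Part (i) follows from symmetry, closeness to $\Omega_*$, the positive curvature of $\partial\Omega_*$ on the axis, and \eqref{model}. Over $[3/2,L/2]$ the upper boundary is a graph $y=w(x,t)$, with $w_t=V\sqrt{1+w_x^2}$. Put $a=w(5,0)-t_1$.

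By \eqref{tilt}, $\Omega_0$ contains the disc of radius $w(5,0)+\theta$ centered at $(3,0)$. Since $V\ge-1$, (iii) follows. Near the part $1\le x\le6$ of the upper segment, \eqref{model} gives $V\le-1+(1-c_1)^p\le-1+\theta^2$ for $t\le t_1$. With \eqref{tilt} this proves (iv).

Next let $m(t)$ be the largest value of $y$ on $\overline\Omega_t\cap\{x\le2\}$. It is attained near the upper segment, either where the tangent is horizontal or on the line $x=2$. Hence $m'\le-1+\theta^2$ almost everywhere. Also $m(0)\le w(5,0)+C\theta$, by convexity and \eqref{tilt}. So
\begin{equation}\label{left}
w(x,t_1)\le a+C\theta\qquad(x\le2).
\end{equation}

Let $q_0(x)$ be the initial slope on the upper boundary, so that $q_0\to q_*$ in $C^1$. From \eqref{tilt}, \eqref{taylor} and $\theta=t_1^2$,
\begin{equation}\label{expand}
w(\cdot,t_1)=a+t_1q_0^{\,p}+O_*(\theta)\quad\textrm{in }C^1([3/2,L/2]).
\end{equation}
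On $[2,2L/5+1]$ we have $q_0'\ge1/C$. To the right of $L/8$ we also have $t_1q_0^{\,p}\ge e^{\delta p}\theta$. Thus $w_x(\cdot,t_1)\ge-O_*(\theta)$ on $[2,s]$, and $w_x(\cdot,t_1)\ge e^{\delta p}\theta/C$ on $[s,2L/5+1]$. Integrating over $[x,2s-x]$ proves (ii) for $x\ge2$. For $-1/2\le x<2$, (ii) follows from \eqref{left} and \eqref{expand}.
\end{proof}

Now let $\Omega^k$ be a discrete flow with $\Omega^0=\Omega_{t_1}$. By Lemma \ref{step}(i),
\begin{equation}\label{energy}
\lambda_k\le6,\qquad|\Omega^k|\le3L.
\end{equation}
The set $\Omega^0$ leans into $\{y<s\}$ and $\{y>-s\}$ for $s>0$, and into $\{x>s\}$ for $L/8\le s<L/5$. The centroid of a set with these properties lies in the closure of each of these half-planes, and hence in each of them. By Lemma \ref{step}(iv), every $\Omega^k$ has the same properties. In particular $\Omega^k=\{|y|<w_k(x)\}$. For $x\le L/8$, we have $w_k\ge w_k(x)$ on an interval of length $3L/20>L/7$. Put
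$$W_k=\max\Big(\frac1{12},\ \sup_{x\le L/8}w_k(x)\Big).$$
By \eqref{energy}, $W_k\le11$.

A strip of half-width $W$ has boundary slope $W$. The next two lemmas show that $\lambda_kW_k$ cannot exceed $1$ by much for long, and that the slope near the left end is less than $W_k$ by a fixed factor.

\begin{lemma}\label{clock}
Let $0<c\le1/2$. If $L$ is large depending on $c$, $p$ is large and $h$ is small, then
$$\sum_{1\le k\le2/h}h\big((1-c)\lambda_kW_k\big)^p\le e^{-cp/2}.$$
\end{lemma}

\begin{proof}
Let $\eta=c/20$. We claim that there are $\tau,C>0$, depending only on $\eta$, such that
\begin{equation}\label{growth}
\sum_{k<j\le k+\tau/h}h\lambda_j^p\le C\big((1-4\eta)W_k\big)^{-p}\qquad\textrm{whenever }W_k>1/12.
\end{equation}
The idea is that otherwise a bulge would grow until it violated the area bound.

Put $W=(1-\eta)W_k$. The set $\Omega^k$ contains a rectangle $\{|\xi|<1,\ |y|<W\}$, where $\xi=14(x-x_c)/L$ for some $x_c$. Let $0\le\chi(\xi)\le1$ be smooth, supported in $|\xi|\le\sqrt\eta$, and equal to $1$ for $|\xi|\le\sqrt\eta/2$. For $0\le\sigma\le\sigma_*:=500/\eta$ define
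$$\Gamma=W^2(1-\xi^2)+\sigma\chi(\xi)-Kt,\qquad G(\sigma,t)=\{y^2<\Gamma\}.$$
For large $L$ we have $|\Gamma_x|\le1$ and $|\Gamma_{xx}|\le2\eta$ when $|\xi|\le2$. Choose $K=K(\eta)$ so that $|D(\Gamma-y^2)|\le K-1$ within distance $1$ of $G(\sigma_*,0)$, and put $\tau=\eta/(200K)$. For $t\le\tau$ we have $\Gamma\ge(1-2\eta)W^2$ on the support of $\chi$, and $|G(\sigma_*,t)|>3L$. The function $\varphi=(1-\eta)(\Gamma-y^2)/2$ satisfies $-\Delta\varphi\le1$ in $G(\sigma,t)$.

Put $Q=(1-4\eta)W_k$, $\sigma_k=0$ and $\sigma_{j+1}=\min\big(\sigma_*,\ \sigma_j+h(\lambda_{j+1}Q)^p/10\big)$. We show by induction that $G(\sigma_j,t)\subset\Omega^j$ for $t=(j-k)h\le\tau$. This is clear for $j=k$.

Assume it for $j$. By the choice of $K$, we have $d_j<-h$ on the closure of $G(\sigma_j,t+h)$. So this closure lies in $\Omega^{j+1}$. Increase $\sigma$ from $\sigma_j$, and suppose that $G(\sigma,t+h)$ first touches $\partial\Omega^{j+1}$ at a point $P=(x,y)$, with $\sigma\le\sigma_{j+1}$. Then $\chi>0$ at $P$. We have $v_{j+1}\ge\varphi$ and $|D\varphi(P)|\ge(1-\eta)|y|\ge Q$. The vertical distance from $P$ to $G(\sigma_j,t+h)$ is at most $10(\sigma-\sigma_j)$, because $\sqrt\Gamma\ge1/20$ on the support of $\chi$. Hence
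$$d_j(P)<-h+10(\sigma_{j+1}-\sigma_j)\le hF(\lambda_{j+1}Q).$$
For small $h$ the right side is less than $\omega$, and this contradicts Lemma \ref{step}(iii). The induction is complete. By \eqref{energy}, $\sigma_j$ never reaches $\sigma_*$, which proves \eqref{growth}.

The indices with $W_k=1/12$ contribute at most $2^{1-p}$ to the sum in the lemma. Split the other indices into groups, so that within a group the times $kh$ differ by at most $\tau$ and the values $W_k$ differ by a factor at most $1+\eta$. The number of groups is bounded in terms of $\eta$. Apply \eqref{growth} to the first index of each group. That group then contributes at most
$$C\Big(\frac{(1-c)(1+\eta)}{1-4\eta}\Big)^p+66^ph\le Ce^{-7cp/10}+66^ph.$$
The lemma follows.
\end{proof}

For $b,\rho>0$ we use the hyperbolic regions and barriers
$$H_\rho=\{y^2-b(x-5)^2<\rho^2\},\qquad\psi_\rho=\frac{\rho^2+b(x-5)^2-y^2}{2(1-b)}.$$
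Note that $-\Delta\psi_\rho=1$.

\begin{lemma}\label{slope}
There are absolute constants $b,c\in(0,1/10]$ such that the following holds for large $L$. Let $\Omega$ be a bounded open set with $|\Omega|\le3L$ and $\Omega\cap\{x\le L/8\}\subset\{|y|<W\}$, where $1/12\le W\le11$. Write $v=v_\Omega$ and $X=5+12/\sqrt b$.
\begin{enumerate}
\item[(i)] If $\Omega\subset\{x>\xi\}$ with $\xi\le0$, then $v$ has slope at most $(1-c)W$ at each point of $\partial\Omega$ on the line $x=\xi$.
\item[(ii)] If $\Omega\subset\{x>-1\}$ and $\Omega\cap\{x\le X\}\subset H_\rho$, then $v\le\psi_\rho$ in $H_\rho\cap\{x\le X\}$. Moreover $v$ has slope at most $(1-c)W$ at each point of $\partial\Omega\cap\partial H_\rho\cap\{x\le X\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v\le L$, comparison with $(W^2-y^2)/2+2Le^{(x-L/8)/11}\cos(y/11)$ gives
\begin{equation}\label{strip}
v\le(W^2-y^2)_+/2+\varepsilon\qquad(x\le L/16),
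\end{equation}
where $\varepsilon=2Le^{-L/176}$ tends to $0$ as $L\to\infty$.

We use the following form of Hopf's lemma, with $r=1/100$. Let $\psi$ be smooth, with $-\Delta\psi=1$ and $v\le\psi$ in a domain $D$. Let $P\in\partial D$ be a point near which $D=\{\psi>0\}$, $D\psi\neq 0$, and $v=0$ outside $D$. Suppose that $B_r(P_0)\subset D$ is tangent to $\partial D$ at $P$. Suppose also that a path of length at most $\ell$, whose $r$-neighborhood lies in $D$, joins $P_0$ to a point $P_1$, and that $\psi-v\ge m$ on $B_{r/2}(P_1)$. The function $\psi-v$ is nonnegative and superharmonic in $D$. The mean value inequality along the path gives $\psi-v\ge\kappa'(\ell)m$ on $B_{r/2}(P_0)$. Hence $v\le(\psi-\kappa'm\log(r/|\cdot-P_0|))_+$ near $P$. As $m$ may be decreased, there is $\kappa(\ell)>0$ such that
\begin{equation}\label{hopf}
v\textrm{ has slope at most $Q$ at $P$, for every positive }Q\ge|D\psi(P)|-\kappa(\ell)m.
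\end{equation}

(i) Let $B=\sqrt{W^2+2\varepsilon}$, $D=\{0<x-\xi<B\}$ and $\psi=B(x-\xi)-(x-\xi)^2/2$. By \eqref{strip}, $v\le\psi$ in $D$. Take a vertical path to $P_1=(\xi+r,12)$. Near $P_1$ we have $v=0$, and $\psi$ is bounded below by an absolute positive constant. Since $|D\psi(P)|=B\le W+12\varepsilon$, \eqref{hopf} gives (i).

(ii) We take $L$ so large that $X\le L/16$ and $\varepsilon\le b$. By \eqref{strip}, $v\le\psi_\rho$ on $\Omega\cap\{x=X\}$. Hence $v\le\psi_\rho$ in $D=H_\rho\cap\{x<X\}$.

Let $P=(x_1,y_1)$ be a contact point, say with $y_1>0$. Then $y_1\le W$ and $b(x_1-5)^2\le y_1^2$. So $-1\le x_1\le X-3$ and $|D\psi_\rho(P)|\le(1+2b)y_1$. If $y_1\le(1-3b)W$, the slope is at most $(1-b)W$.

Otherwise $y_1>1/20$. It is then enough to apply \eqref{hopf} with $\kappa(\ell)m\ge33b$, since $33b\ge3bW$. The upper boundary of $H_\rho$ is a convex graph $y=f(x)$ with $|f'|\le\sqrt b$, so the tangent disc $B_r(P_0)$ lies in $D$. Our path goes down from $P_0$ to the $x$-axis and then along it. Let $X_0$ be a large absolute constant.

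If $x_1-5\ge X_0$, take $P_1=(x_1+1,0)$ and $\ell=13$. On $B_{r/2}(P_1)$, \eqref{strip} gives
$$2(\psi_\rho-v)\ge y_1^2+bX_0-W^2-2\varepsilon\ge b(X_0-728).$$
We fix $X_0$ so that $\kappa(13)(X_0-728)\ge66$.

If $x_1-5<X_0$, take $P_1=(-2,0)$ and $\ell=X_0+20$. If $\sqrt b(X_0+8)\le1/50$, then $f\ge3/100$ along the path. On $B_{r/2}(P_1)$ we have $v=0$ and $\psi_\rho\ge10^{-4}$. We fix $b$ so small that also $10^{-4}\kappa(X_0+20)\ge33b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Take $b$ and $c$ from Lemma \ref{slope}, and put $\delta=\min(\delta_0,c/30)$. Fix $L$ large enough for the three lemmas. Let $p$ be large and $h$ small, and consider $kh\le2$. With $\gamma_k=((1-c)\lambda_kW_k)^p$, Lemma \ref{clock} gives
\begin{equation}\label{small}
\sum h\gamma_k\le e^{-cp/2}\le\theta^3.
\end{equation}

\emph{The left end does not escape.} Let $\xi_k$ be the infimum of $x$ over $\Omega^k$. If $\xi_{k+1}\le0$, apply Lemma \ref{slope}(i) and Lemma \ref{step}(ii) at a leftmost point $P$ of $\partial\Omega^{k+1}$. They give $\xi_k-\xi_{k+1}\le d_k(P)\le h\gamma_{k+1}$. Since $\xi_0\ge-1/2$, \eqref{small} shows that $\Omega^k\subset\{x>-1\}$.

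\emph{The neck thins at nearly unit speed.} Put $N=y^2-b(x-5)^2$. Let $\rho_k$ be the least $\rho\ge\theta/20$ with $\Omega^k\cap\{x\le L/8\}\subset H_\rho$. By (i) and (iv) of Lemma \ref{initial}, $\rho_0\le a+C\theta^2$, where $C$ is absolute.

If $\rho_{k+1}>\theta/20$, there is a contact point $P=(x_1,y_1)\in\partial\Omega^{k+1}\cap\partial H_{\rho_{k+1}}$ with $x_1\le X-3$ and $\rho_{k+1}\le y_1\le11$. By Lemma \ref{slope}(ii) and Lemma \ref{step}(ii), $d_k(P)\le h(\gamma_{k+1}-1)$. So $P'=P+(0,h)$ lies within distance $h\gamma_{k+1}$ of $\Omega^k$. Near $P$ we have $|DN|\le40$, and therefore
$$(\rho_{k+1}+h)^2\le N(P')\le\rho_k^2+40h\gamma_{k+1}.$$
Thus in every case $\rho_{k+1}\le\max(\theta/20,\ \rho_k-h+400h\gamma_{k+1}/\theta)$. By \eqref{small},
$$\rho_k\le\max(\theta/20,\ a-kh)+C\theta^2.$$
In particular $\rho_k\le\rho:=\theta/10$ for $a\le kh\le2$.

\emph{The neck closes.} At these times $\Omega^k$ misses $B_\rho(P_0)$, where $P_0=(5,3\rho)$. By Lemma \ref{slope}(ii), $v_k\le C\rho^2$ on $B_{6\rho}(P_0)$. Apply Lemma \ref{ball} with $\rho\le r\le4\rho$ and $\mu=\rho/2$. The argument of $F$ is $O(\rho)$, so the dry disc around $P_0$ grows with speed at least $1/2$ until its radius is $4\rho$. Hence $\Omega^k$ misses $B_{4\rho}(P_0)$ whenever
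$$kh\in I:=[a+7\theta/10,\ a+9\theta/10].$$
This disc contains the points $(x,0)$ with $|x-5|\le2\rho$. Since $\Omega^k=\{|y|<w_k(x)\}$, the whole slab $\{|x-5|<2\rho\}$ is dry.

On the other hand, by Lemma \ref{initial}(iii) and Lemma \ref{step}(i), $\Omega^k$ contains the disc of radius $a+\theta-kh\ge\theta/10$ centered at $(3,0)$. By Lemma \ref{step}(iv), at least half of the volume lies in $\{x>L/8\}$. This is \eqref{break}.
\end{proof}

\section{Proof of Theorem \ref{high}}\label{proofhigh}

In high dimensions, a round cross-section has a much smaller slope than a flat one of the same width. This takes the place of the large exponent, and no reflection argument is needed.

Put $m=n-1$ and $s=m^{-3/2}$. We use coordinates $(x,y)\in\R\times\R^m$, with $y=(y_1,y')$. We take $m$ large depending on $p$, then a length $D$ large depending on $m$ and $p$, and then $h$ small. Let $\Sigma_r=\{y_1=0,\ |y'|\le r\}\subset\R^m$. The set
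$$\hat\Omega=\bigcup_{0\le\sigma\le1}\Big(\{\sigma D\}\times\Sigma_{\sigma m}+B_{1-\sigma/2}\Big)\subset\R^n$$
is convex. It joins the unit ball to a wide pancake of half-thickness $1/2$. Let $\Omega_0$ be smooth and convex, with $\hat\Omega\subset\Omega_0\subset\hat\Omega+B_{s/12}$. Put $\Vol=T(\Omega_0)$.

The domain $\Omega_0$ lies in $\{-2<x<D+2,\ |y_1|<2,\ |y'|<3+mx_+/D\}$. The points of $\{0<x<D,\ |y_1|<1/4,\ |y'|<mx/D\}$ are at distance at least $1/4$ from its complement. The volumes of these two sets differ by a bounded factor, because $(1+4/m)^m\le e^4$. Testing $T$ with $\min(\dist(\cdot,\Omega_0^c),1/4)$ shows that $|\Omega_0|/T(\Omega_0)$ is bounded by an absolute constant. So there is an absolute $\Lambda$ such that every discrete flow starting from $\Omega_0$ satisfies
\begin{equation}\label{bounds}
\lambda_k\le\Lambda,\qquad|\Omega^k|\le\Lambda\Vol\le C_nD,\qquad v_k\le M:=C_nD^{2/n}.
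\end{equation}

Let $\Sigma=\Sigma_{2sm}$, a flat disc of diameter $4/\sqrt m$. For a unit vector $\nu\in\R^m$, let $y_\nu\in\Sigma$ maximize $y\cdot\nu$. Define
$$K_\beta=\{y:\ (y-y_\nu)\cdot\nu<\beta\textrm{ for all }\nu\}.$$
This is the $\beta$-neighborhood of $\Sigma$ if $\beta>0$, and it is empty if $\beta\le0$.

\begin{lemma}\label{sections}
There is an absolute constant $C$ such that the following holds with $\gamma=(C/m)^p$. Let $A$ be an interval, and let $A'$ be obtained by removing a length $sD/4$ from each finite end of $A$. If $\Omega_0\cap\{x\in A\}\subset\R\times K_\beta$ with $\beta\le5/4$, then
$$\Omega^k\cap\{x\in A'\}\subset\R\times K_{\beta-(1-\gamma)kh}\qquad\textrm{for }kh\le1.$$
\end{lemma}

\begin{proof}
By \eqref{bounds} and Lemma \ref{ball} with $\mu=1/2n$, a dry ball of radius at least $1/2$ shrinks with speed at most $V_0=(\Lambda(4nM+1))^p$. For $n\ge4p$ we have $V_0=O(D^{1/2})$ as $D\to\infty$. Put $\varepsilon=m^{-2}$ and $\tau=\varepsilon/V_0$. We show that the conclusion propagates over a time $\tau$, at the cost of shortening the interval by $O(\log D)$. Repeating this $O(1/\tau)$ times costs $O(D^{1/2}\log D)$, which is less than $sD/4$ for large $D$.

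So suppose that $\Omega^k\cap\{x\in A\}\subset\R\times K_\beta$, and let $0\le jh\le\tau$. Call a unit ball \emph{exterior} if it lies in $\{x\in A,\ (y-y_\nu)\cdot\nu\ge\beta\}$ for some $\nu$. Exterior balls are dry at step $k$, and they shrink by at most $\varepsilon$ in time $\tau$. Hence
\begin{equation}\label{crude}
\Omega^{k+j}\cap\{x_-\le x\le x_+\}\subset\R\times K_{\beta_1},\qquad\beta_1=\beta+\varepsilon,
\end{equation}
where $[x_-,x_+]$ is $A$ shortened by $2$ at each end.

Fix $\nu$. We claim that, at distance at least $C_n'\log D$ from the ends of $A$,
\begin{equation}\label{layer}
v_{k+j}\le61/m^2\qquad\textrm{where }(y-y_\nu)\cdot\nu\ge\beta-3/m.
\end{equation}
This is trivial if $\beta_1\le0$. Otherwise put $\hat y=y_\nu-(2-\beta_1)\nu$. For $y\in\Sigma$ we have $(y-y_\nu)\cdot\nu\le0$, so
$$|y-\hat y|\le\sqrt{(2-\beta_1)^2+16/m}\le2-\beta_1+16/m.$$
Thus $K_{\beta_1}$ lies in the ball of radius $R=2+16/m\le3$ about $\hat y$. By \eqref{crude} and the maximum principle, on $\Omega^{k+j}\cap\{x_-\le x\le x_+\}$,
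$$v_{k+j}\le\frac{R^2-|y-\hat y|^2}{2m}+2M\big(e^{(x-x_+)/3}+e^{(x_--x)/3}\big)\cos\frac{y_1-\hat y_1}3.$$
In the half-space of \eqref{layer} we have $|y-\hat y|\ge2-4/m$, so the first term is at most $60/m^2$. The second is at most $1/m^2$ at the stated distance from the ends. This proves \eqref{layer}.

Now apply Lemma \ref{ball} again, with $\mu=1/n$ and the bound \eqref{layer}, to the exterior balls that are away from the ends. The argument of $F$ is at most $\Lambda(122n/m^2+1/n)\le C/m$. So these balls stay dry while their radii grow to $1+(1-\gamma)jh$. On the shortened interval, the enlarged closed balls cover the complement of $\R\times K_{\beta-(1-\gamma)jh}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
If $(x,y)\in\Omega_0$, then $\dist(y,\Sigma_{\sigma m})<1-\sigma/2+s/12$ for some $\sigma$ with $|\sigma D-x|\le2$. So the hypothesis of Lemma \ref{sections} holds in the two cases
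$$A=(-\infty,\tfrac74sD),\ \ \beta=1+\tfrac s{12},\qquad\textrm{and}\qquad A=(\tfrac34sD,\tfrac74sD),\ \ \beta=1-\tfrac s4.$$
Since $p>3/2$, we have $\gamma=(C/m)^p\le s/16$ for large $m$.

Let $kh\in I:=[1-s/8,\,1-s/16]$. In the second case $\beta-(1-\gamma)kh<0$, so $\Omega^k$ misses the slab $\{sD<x<3sD/2\}$. By Lemma \ref{step}(i), $\Omega^k$ contains $B_{s/16}(0)$. By the first case, the components of $\Omega^k$ to the left of the slab lie in $\{|y_1|<s\}$, and so $v_k\le s^2/2$ on them. By \eqref{bounds} they carry a volume of at most $\Lambda^2s^2\Vol/2$, which is less than $\Vol/2$. This is \eqref{break}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATW} Almgren, F., Taylor, J.E., Wang, L. {\em Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438
\bibitem{AC} Alt, H.W., Caffarelli, L.A. {\em Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144
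\bibitem{BS} Brock, F., Solynin, A.Yu. {\em An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796
\bibitem{CW} Chau, A., Weinkove, B. {\em Instantaneous convexity breaking for the quasi-static droplet model}, Interfaces Free Bound. 25 (2023), 517--523
\bibitem{EG} Escher, J., Guidotti, P. {\em Local well-posedness for a quasi-stationary droplet model}, Calc. Var. Partial Differential Equations 54 (2015), 1147--1160
\bibitem{Fe} Feldman, W.M. {\em Stability of Serrin's problem and dynamic stability of a model for contact angle motion}, SIAM J. Math. Anal. 50 (2018), 3303--3326
\bibitem{FK} Feldman, W.M., Kim, I.C. {\em Dynamic stability of equilibrium capillary drops}, Arch. Ration. Mech. Anal. 211 (2014), 819--878
\bibitem{Gl} Glasner, K.B. {\em A boundary integral formulation of quasi-steady fluid wetting}, J. Comput. Phys. 207 (2005), 529--541
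\bibitem{GlK} Glasner, K.B., Kim, I.C. {\em Viscosity solutions for a model of contact line motion}, Interfaces Free Bound. 11 (2009), 37--60
\bibitem{Gr} Greenspan, H.P. {\em On the motion of a small viscous droplet that wets a surface}, J. Fluid Mech. 84 (1978), 125--143
\bibitem{GK} Grunewald, N., Kim, I.C. {\em A variational approach to a quasi-static droplet model}, Calc. Var. Partial Differential Equations 41 (2011), 1--19
\bibitem{LS} Luckhaus, S., Sturzenhecker, T. {\em Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271
\bibitem{Ni} Nishida, T. {\em A note on a theorem of Nirenberg}, J. Differential Geom. 12 (1977), 629--633
\bibitem{RW} Reissig, M., von Wolfersdorf, L. {\em A simplified proof for a moving boundary problem for Hele-Shaw flows in the plane}, Ark. Mat. 31 (1993), 101--116
\bibitem{SL} Stone, H.A., Leal, L.G. {\em Relaxation and breakup of an initially extended drop in an otherwise quiescent fluid}, J. Fluid Mech. 198 (1989), 399--427
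\bibitem{Ta} Talenti, G. {\em Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718
\end{thebibliography}
\end{document}
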